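\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ini}{\operatorname{in}_\prec}

\title[Symmetric ideals without Gr\"obner bases]{Finite generation of symmetric ideals \\ without Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that symmetric ideals in a polynomial ring with finitely many rows and infinitely many columns of variables are finitely generated up to symmetry. The proof applies Hilbert's basis argument to the quotient by a maximal counterexample. It needs no term order, no Gr\"obner basis, and neither Dickson's nor Higman's lemma. Stabilization of invariant chains and the existence of finite equivariant Gr\"obner bases follow at once. We also derive the independent set theorem of Hillar and Sullivant directly from Gordan's lemma.
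\end{abstract}

\maketitle

\section{Introduction}

A polynomial ring in infinitely many variables is not Noetherian, but its ideals can still have finite descriptions when they are symmetric enough. This is the source of many finiteness theorems for families of ideals in a growing number of variables. The basic result is the following theorem, which for a field of coefficients is the main theorem of Hillar and Sullivant \cite[Theorems 1.1 and 3.1]{HS}.

\begin{thm}\label{thm:main}
Let $A$ be a commutative Noetherian ring, and let $P$ be either $\Sym_\PP$ or $\Pi$. Then $A[X_{[r]\times\PP}]$ is Noetherian as a module over $A[X_{[r]\times\PP}]\ast P$.
\end{thm}

In this statement $\PP=\{1,2,\ldots\}$ and $[r]=\{1,\ldots,r\}$, and $X_{[r]\times\PP}$ is the set of variables $x_{i,j}$ with $(i,j)\in[r]\times\PP$. The group $\Sym_\PP$ of permutations of $\PP$ and the monoid $\Pi$ of strictly increasing maps $\PP\to\PP$ act by $\pi x_{i,j}=x_{i,\pi(j)}$. The submodules over the skew-monoid ring $A[X_{[r]\times\PP}]\ast P$ are the $P$-stable ideals. So the assertion is that each such ideal is generated by the $P$-orbits of finitely many polynomials.

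Theorem \ref{thm:main} goes back to D.~E.~Cohen \cite{Cohen67,Cohen87}, and was found again by Aschenbrenner and Hillar \cite{AH} for $r=1$ and by Hillar and Sullivant. The shortest earlier proof we know is the version of the argument of \cite{HS} in Draisma's notes \cite{Draisma}. It replaces $\Sym_\PP$ by $\Pi$, chooses a term order preserved by $\Pi$, and reduces to monomials by division. It then encodes monomials as words over $\N^r$ and applies Dickson's lemma and Higman's lemma \cite{Higman}, the latter proved by the minimal bad sequence method of Nash-Williams \cite{NW}. The extensions in \cite{NR,GL} also rest on well-partial-orders.

The proof given here omits all of these steps, and can be summarized in a few lines. Among invariant chains of ideals $I_n\subseteq R_n=A[X_{[r]\times[n]}]$, take one that is maximal subject to not being finitely generated. The quotient by it is Noetherian, and by Hilbert's argument it stays Noetherian when $r$ variables are adjoined. Reading these variables as column $n+1$, we find that a single finite set generates $I_{n+1}$ modulo $I_n$ for every $n$. Hence the chain is finitely generated after all.

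The ingredients are borrowed. The choice of a maximal ideal among those not finitely generated is I.~S.~Cohen's \cite{ISCohen}; we recall the same device, applied to upward closed sets of words, as a known route to Higman's lemma. Passing from $(I_n)$ to $(I_{n+1})$ is the shift used by Church, Ellenberg, Farb, and Nagpal \cite{CEFN} to prove Noetherianity for FI-modules, and applied to FI-algebras in \cite{DEF}. That Hilbert's argument tolerates operators is noted in \cite{Draisma}, and we use it in the form due to Sarges \cite{Sarges}. Our contribution is the observation that these ideas together prove Theorem \ref{thm:main}, which we have not found in the literature.

Section \ref{sec:systems} contains the whole proof of Theorem \ref{thm:main}; the only result it quotes is Zorn's lemma. Section \ref{sec:first} deduces the companion statements of \cite{HS} on chains and on Gr\"obner bases. The abstract theory of monoidal Gr\"obner bases, from which they are derived in \cite{HS}, is bypassed. Section \ref{sec:stat} treats the other principal result of \cite{HS}, the independent set theorem, by a separate argument that uses only finitely generated monoids. Section \ref{sec:further} poses two questions.

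\section{Noetherian Systems of Rings}\label{sec:systems}

We work with all the finite polynomial rings at once, in place of their union. Rings are commutative with identity, ``increasing'' means strictly increasing, and $[0]=\emptyset$. The objects defined next are called OI-algebras in \cite{NR}.

\begin{defn}[Systems and their ideals]
A \emph{system} $B$ consists of rings $B_0,B_1,\ldots$ and, for each increasing map $\pi:[m]\to[n]$, a ring homomorphism $B_m\to B_n$, also written $\pi$. These homomorphisms must respect identities and composition. An \emph{ideal} $I$ of $B$ is a sequence of ideals $I_n\subseteq B_n$ with $\pi I_m\subseteq I_n$ for every increasing $\pi:[m]\to[n]$.
\end{defn}

An \emph{element} of $B$ is an element of the disjoint union of the $B_n$, and the index $n$ is its \emph{width}. The ideal $\langle F\rangle$ generated by a set $F$ of elements consists, in width $n$, of the finite sums
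\[
\sum_l c_l\cdot\pi_l f_l,\qquad c_l\in B_n,\quad f_l\in F\cap B_{m_l},\quad \pi_l:[m_l]\to[n]\text{ increasing}.
\]
We call $B$ \emph{Noetherian} if all its ideals are finitely generated. In that case an ascending sequence of ideals is eventually constant, since its union is finitely generated.

From a system $B$ and an ideal $I$ we obtain the systems $B/I=(B_n/I_n)_{n}$ and $B[y]=(B_n[y])_{n}$, where every $\pi$ sends $y$ to $y$.

\begin{lemma}[Hilbert's argument]\label{lem:hilbert}
If $B$ is Noetherian, then so is $B[y]$.
\end{lemma}

\begin{proof}
Suppose that an ideal $J$ of $B[y]$ is not finitely generated. For $k=1,2,\ldots$, choose $f_k\in J\setminus\langle f_1,\ldots,f_{k-1}\rangle$, of any width, whose degree $d_k$ in $y$ is least possible. Then $d_1\le d_2\le\cdots$. Let $b_k\in B$ be the leading coefficient of $f_k$. The ideals $\langle b_1,\ldots,b_k\rangle$ are eventually constant, so for some $k$ we have $b_k=\sum_l c_l\cdot\pi_l b_{i_l}$ with all $i_l<k$. The element
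\[
f_k-\sum_l c_l\,y^{d_k-d_{i_l}}\cdot\pi_l f_{i_l}
\]
lies in $J\setminus\langle f_1,\ldots,f_{k-1}\rangle$ and has degree less than $d_k$, contrary to the choice of $f_k$.
\end{proof}

Fix a Noetherian ring $A$. Let $R$ be the system with $R_n=A[X_{[r]\times[n]}]$ and $\pi x_{i,j}=x_{i,\pi(j)}$, each $\pi$ fixing $R_0=A$. The next statement is known \cite{NR}; the point is its proof.

\begin{thm}\label{thm:system}
The system $R$ is Noetherian.
\end{thm}

\begin{proof}
Suppose not. If the union of a nonempty totally ordered family of ideals is finitely generated, then it belongs to the family. So by Zorn's lemma there is an ideal $I$ of $R$ that is maximal among those not finitely generated. Every nonzero ideal of $R/I$ is the image of an ideal strictly containing $I$, and therefore $R/I$ is Noetherian. Write $\mathbf y=(y_1,\ldots,y_r)$. By $r$ applications of Lemma \ref{lem:hilbert}, the system $(R/I)[\mathbf y]$ is Noetherian.

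For each $n\ge0$, identify $R_n[\mathbf y]$ with $R_{n+1}$ by setting $y_i=x_{i,n+1}$. An increasing map $\pi:[m]\to[n]$ then acts on $R_m[\mathbf y]=R_{m+1}$ as its extension $[m+1]\to[n+1]$ with $m+1\mapsto n+1$, which is again increasing. Hence $(I_{n+1})_{n\ge0}$ is an ideal of $R[\mathbf y]$. Its image in $(R/I)[\mathbf y]$ has a finite generating set, which we lift to a finite set $F$ of elements of $I$. The kernel of $R_n[\mathbf y]\to(R_n/I_n)[\mathbf y]$ is $R_{n+1}I_n$. Thus, with $\langle F\rangle$ formed in $R$,
\begin{equation}\label{eq:step}
I_{n+1}\subseteq\langle F\rangle_{n+1}+R_{n+1}I_n\qquad\text{for all }n\ge0.
\end{equation}

Add to $F$ finitely many generators of the ideal $I_0\subseteq A$, so that $I_0=\langle F\rangle_0$. Since $R_{n+1}\langle F\rangle_n\subseteq\langle F\rangle_{n+1}$, induction on $n$ using \eqref{eq:step} gives $I_n=\langle F\rangle_n$ for all $n$. This contradicts the choice of $I$.
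\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For either choice of $P$, every increasing map $[m]\to[n]$ extends to an element of $P$. So if $J\subseteq A[X_{[r]\times\PP}]$ is a $P$-stable ideal, then $(J\cap R_n)_{n}$ is an ideal of $R$. It equals $\langle F\rangle$ for a finite set $F$, by Theorem \ref{thm:system}. Each polynomial in $J$ lies in some $J\cap R_n$, and is therefore a sum of multiples of polynomials $\pi f$ with $\pi\in P$ and $f\in F$.
\end{proof}

\begin{rmk}
This section remains valid if ``increasing'' is replaced by ``injective'' throughout and $P=\Sym_\PP$. The theorem for the symmetric group can thus be proved without ever introducing $\Pi$. The Gr\"obner method does not allow this, because no term order is preserved by $\Sym_\PP$.
\end{rmk}

\section{Chains, Gr\"obner Bases, and Examples}\label{sec:first}

We first recover the stabilization results \cite[Theorem 3.6 and Corollary 3.7]{HS}. For $m\le n$, put $\Pi_{m,n}=\{\pi\in\Pi:\pi(m)\le n\}$, and let $\Sym_n$ be the symmetric group on $[n]$.

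\begin{cor}[Chain stabilization]\label{cor:chains}
Let $P_{m,n}=\Pi_{m,n}$ for all $1\le m\le n$, or let $P_{m,n}=\Sym_n$ for all $1\le m\le n$. Suppose that ideals $I_n\subseteq R_n$, $n\ge1$, satisfy $P_{m,n}I_m\subseteq I_n$ whenever $m\le n$. Then there is an $n_0$ such that $P_{n_0,n}I_{n_0}$ generates $I_n$ for every $n\ge n_0$.
\end{cor}

\begin{proof}
Every increasing map $[m]\to[n]$ extends to an element of $P_{m,n}$. So the $I_n$, together with $I_0=0$, form an ideal of $R$. Choose a finite generating set, and let $n_0\ge1$ bound the widths of its elements. For $k\le n_0\le n$, an increasing map $[k]\to[n]$ factors through $[n_0]$, as one sees by enlarging its image to a set of size $n_0$. Hence $I_n$ is generated by the images of $I_{n_0}$ under the increasing maps $[n_0]\to[n]$.
\end{proof}

The corollary does not assume that $I_n=R_n\cap\bigcup_k I_k$. For $\Pi$-invariant chains without this property, Kahle, Le, and R\"omer \cite{KLR} found a gap in the literature and closed it with an additional argument. Here such chains need no special treatment.

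The Gr\"obner basis assertion of \cite[Theorem 3.1]{HS} also follows. It concerns the lexicographic order in which variables are compared first by column and then by row. This order satisfies the hypothesis below, since $\Pi$ preserves the ordering of the variables.

\begin{cor}[Finite Gr\"obner bases]
Let $\K$ be a field, and let $\prec$ be a term order on $\K[X_{[r]\times\PP}]$ such that $u\prec v$ implies $\pi u\prec\pi v$ for all $\pi\in\Pi$. Every $\Pi$-stable ideal $J$ has a finite subset $G$ such that, for each nonzero $f\in J$, the initial monomial $\ini(f)$ is divisible by $\pi\ini(g)$ for some $\pi\in\Pi$ and $g\in G$.
\end{cor}

\begin{proof}
The initial monomials of the nonzero elements of $J$ span an ideal $L$, which is $\Pi$-stable because $\ini(\pi f)=\pi\ini(f)$. By Theorem \ref{thm:main}, $L$ is generated by the orbits of finitely many polynomials, hence by the orbits of the finitely many monomials occurring in them. Each of these monomials is $\ini(g)$ for some $g\in J$; let $G$ consist of one such $g$ for each. Every monomial of $L$ is then divisible by some $\pi\ini(g)$.
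\end{proof}

The combinatorial input of the earlier proofs now becomes a consequence.

\begin{ex}[Higman's lemma for $\N^r$]
To a word $u_1\cdots u_n$ with letters in $\N^r$, attach the monomial of width $n$ whose exponent vector in column $j$ is $u_j$. Take $A$ to be a field. By Theorem \ref{thm:system}, in any infinite sequence of such monomials some term lies in the ideal generated by its predecessors, and so is divisible by an image of one of them. Thus every infinite sequence of words contains a word $u_1\cdots u_m$ and a later word $v_1\cdots v_n$ such that, for some increasing $\pi:[m]\to[n]$, we have $u_j\le v_{\pi(j)}$ coordinatewise for all $j$. \qed
\end{ex}

\begin{ex}[Two infinite indices]
The analogue of Theorem \ref{thm:main} for $\K[X_{\PP\times\PP}]$ is false \cite[Example 3.8]{HS}. Our argument stops at the identification $R_{n+1}=R_n[\mathbf y]$: enlarging an $n\times n$ matrix by a row and a column adds $2n+1$ variables, whereas Lemma \ref{lem:hilbert} can supply only a fixed number. \qed
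\end{ex}

\section{Markov Bases in Algebraic Statistics}\label{sec:stat}

We turn to the independent set theorem \cite[Theorem 4.7]{HS}, conjectured by Ho\c{s}ten and Sullivant \cite{HoS}. The proof in \cite{HS} combines monoidal Gr\"obner bases with toric ideals, the theory of decomposable models, and divisible semigroup rings. The theorem also follows from a more general result of Draisma, Eggermont, Krone, and Leykin \cite{DEKL}, which again uses well-partial-orders; see \cite{LR} for a version in terms of lattices. We argue directly with tables.

Let $r_1,\ldots,r_m\in\PP$, and for $F\subseteq[m]$ put $C_F=\prod_{i\in F}[r_i]$. A \emph{table} is a vector $u\in\N^{C_{[m]}}$, which we regard as a multiset of \emph{cells} from $C_{[m]}$. Its \emph{size} is the sum of its entries. Its \emph{marginal} $u|_F\in\N^{C_F}$ is the multiset obtained by projecting each cell to $C_F$. Sizes and marginals of vectors in $\N^{C_S}$, for $S\subseteq[m]$, are defined in the same way.

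Fix a collection $\Gamma$ of subsets of $[m]$, and write $u\equiv v$ if $u|_F=v|_F$ for all $F\in\Gamma$. A \emph{move} is a difference $v-u$ of tables with $u\equiv v$. It has \emph{degree at most $D$} if $u$ and $v$ can be chosen of size at most $D$. A finite set of moves is a \emph{Markov basis} \cite{DS} if, whenever $u\equiv v$, one can pass from $u$ to $v$ by adding moves from the set one at a time without creating a negative entry. A set $T\subseteq[m]$ is \emph{independent} if it meets each $F\in\Gamma$ in at most one element.

\begin{thm}[Independent set theorem]\label{thm:ind}
Let $T$ be independent, and fix $r_s$ for all $s\in S=[m]\setminus T$. There is an integer $D$ such that, for every choice of the $r_t$ with $t\in T$, the moves of degree at most $D$ form a Markov basis. When all $r_t\ge2D$, this basis is obtained from the one for $r_t=2D$ $(t\in T)$ by padding with zeros and applying $\Sym_{r_1}\times\cdots\times\Sym_{r_m}$.
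\end{thm}

We quote one classical fact; see \cite[Section 1.4]{Sturmfels}.

\begin{lemma}[Gordan's lemma]
The solutions in $\N^k$ of a finite system of homogeneous linear equations with integer coefficients form a finitely generated monoid.
\end{lemma}

We shall apply it twice, following the double Graver basis construction with which Santos and Sturmfels \cite{SS} and Ho\c{s}ten and Sullivant \cite{HoS} treat $\#T=1$. To allow larger $T$, we decompose certain marginals of the tables in place of the tables themselves. Lifting moves from marginals is studied in general by Rauh and Sullivant \cite{RS}, and the swaps below are the familiar quadratic moves of decomposable models \cite{Dobra}.

We may assume $T\neq\emptyset$; otherwise adjoin a coordinate with one level that belongs to no member of $\Gamma$. For $t\in T$ and $j\in[r_t]$, let $u_{t,j}\in\N^{C_S}$ be the $S$-marginal of the multiset of those cells of $u$ whose $t$th coordinate is $j$. We call the family $(u_{t,j})$ the \emph{profile} of $u$. It is additive in $u$, and $\sum_j u_{t,j}=u|_S$ for each $t$. A \emph{swap} takes two cells of a table with the same projection to $C_S$ and exchanges their $t$th coordinates, for one $t\in T$. Swaps preserve profiles.

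\begin{lemma}\label{lem:profile}
Profiles have the following properties.
\begin{enumerate}
\item A family $(p_{t,j})$ in $\N^{C_S}$ is the profile of a table if $\sum_jp_{t,j}$ does not depend on $t$.
\item Two tables with the same profile are connected by swaps.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each $c\in C_S$ separately. List the $T$-coordinates of the cells of a table that project to $c$, with multiplicity, as the rows of a matrix with columns indexed by $T$. The profile records exactly the multiset of entries in each column. In (1), the prescribed multisets have equal cardinality, so they can be written side by side as the columns of a matrix. In (2), the two matrices differ by a rearrangement within each column. Such a rearrangement is a product of transpositions, and these are swaps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Define submonoids $H_0$ and $H_t$, $t\in T$, of $\N^{C_S}\times\N^{C_S}$ by
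\begin{align*}
H_0&=\{(p,q): p|_F=q|_F\text{ for all }F\in\Gamma\text{ with }F\subseteq S\},\\
H_t&=\{(p,q): p|_{F\setminus\{t\}}=q|_{F\setminus\{t\}}\text{ for all }F\in\Gamma\text{ with }F\cap T=\{t\}\}.
\end{align*}
Since $T$ is independent, every $F\in\Gamma$ occurs in one of these definitions. Therefore
\begin{equation}\label{eq:equiv}
u\equiv v\iff (u|_S,v|_S)\in H_0\ \text{ and }\ (u_{t,j},v_{t,j})\in H_t\text{ for all }t,j.
\end{equation}
In particular, a swap is a move of degree at most $2$.

By Gordan's lemma, each $H_t$ has a finite generating set $G_t$. Let $M$ be the monoid of vectors $\nu=(\nu_{t,g})_{t\in T,\,g\in G_t}$ of nonnegative integers for which
\[
h(\nu):=\sum_{g\in G_t}\nu_{t,g}\,g
\]
does not depend on $t$ and lies in $H_0$. These conditions are homogeneous linear equations in $\nu$, so $M$ too has a finite generating set $G$. Choose $D\ge2$ such that both components of $h(\nu)$ have size at most $D$ for all $\nu\in G$. None of these choices involves the numbers $r_t$ with $t\in T$.

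Now let the $r_t$ be arbitrary, and suppose $u\equiv v$. Write each pair $(u_{t,j},v_{t,j})$ as a sum of elements of $G_t$, and record each summand $g$ as a \emph{token} $(t,j,g)$. Let $\nu_{t,g}$ count the tokens with given $t$ and $g$. For every $t$ we have $\sum_g\nu_{t,g}\,g=(u|_S,v|_S)\in H_0$. Hence $\nu\in M$, and we can write
\[
\nu=\nu^1+\cdots+\nu^L,\qquad \nu^l\in G.
\]
Deal the tokens into $L$ piles, so that pile $l$ receives $\nu^l_{t,g}$ of the tokens with given $t$ and $g$.

For each $l$, $t$, and $j$, let $(p^l_{t,j},q^l_{t,j})\in H_t$ be the sum of the elements $g$ over the tokens $(t,j,g)$ in pile $l$. Then $\sum_j(p^l_{t,j},q^l_{t,j})=h(\nu^l)$ for every $t$. By Lemma \ref{lem:profile}(1), there are tables $u^l$ and $v^l$ with profiles $(p^l_{t,j})$ and $(q^l_{t,j})$. Since $(u^l|_S,v^l|_S)=h(\nu^l)\in H_0$, these tables have size at most $D$, and $u^l\equiv v^l$ by \eqref{eq:equiv}.

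Every token lies in exactly one pile. So $\sum_lu^l$ has the same profile as $u$, and $\sum_lv^l$ has the same profile as $v$. By Lemma \ref{lem:profile}(2), swaps lead from $u$ to $\sum_lu^l$ and from $\sum_lv^l$ to $v$. In between, we replace $u^l$ by $v^l$ for $l=1,\ldots,L$ in turn. Each step is a move of degree at most $D$, and no entry becomes negative. This proves the first assertion.

Finally, the moves of degree at most $D$ are preserved by padding and by permuting levels. Each of them is a difference of two tables with at most $2D$ cells in total. For every $t\in T$, a permutation of $[r_t]$ carries the $t$th coordinates of these cells into $[2D]$. This proves the second assertion.
\end{proof}

\section{Further Directions}\label{sec:further}

The proof of Theorem \ref{thm:system} gives no bound on the widths of the generators. By contrast, the integer $D$ in Theorem \ref{thm:ind} can be found by computing the Hilbert bases $G_t$ and $G$. We have made no attempt to keep it small.

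\begin{ques}
For which $\Gamma$ and $T$ does the construction in Section \ref{sec:stat} give the least possible $D$?
\end{ques}

The argument of Section \ref{sec:systems} depends on the fact that the shift of $R$ is generated over $R$ by finitely many elements fixed by all the maps. This can fail for the invariant monomial subalgebras whose Noetherianity is proved in \cite{DEKL}.

\begin{ques}
Can the theorem of \cite{DEKL} be proved by shifting a maximal counterexample, without a well-partial-order on monomials?
\end{ques}

\end{document}
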